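\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\conc}{{}^{\frown}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Kripke Frames in Natural Factors of the Medvedev Lattice]{Finite Kripke Frames in Natural Factors of the Medvedev Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuyper proved that the columns of any computably independent set determine a factor of the Medvedev lattice whose theory is intuitionistic propositional logic (IPC). We give a short proof, which turns a finite Kripke countermodel directly into a countermodel made of mass problems. It uses neither free Brouwer algebras nor the logic of finite problems, and the one fact it needs about the Turing degrees is proved in full.
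\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov proposed to read intuitionistic formulas as statements about problems. Medvedev \cite{medvedev-1955} made this precise by taking a problem to be a set of functions, and by comparing problems through uniform Turing reductions. The resulting lattice $\M$ validates intuitionistic propositional logic (IPC), but it also validates $\neg p \vee \neg\neg p$.

One can try to remove the surplus by letting a non-empty problem $\E$ play the part of falsity, which amounts to passing to the factor $\M/\E$. Skvortsova \cite{skvortsova} constructed an $\E$ for which exactly $\IPC$ remains, and Kuyper \cite{kuyper} found examples with a simple definition. Write $A^{[i]} = \{n \mid \langle i,n\rangle \in A\}$ for the columns of a set $A$, and call $A$ \emph{computably independent} if $A^{[i]} \not\leq_T \bigoplus_{j \neq i} A^{[j]}$ for all $i$. The purpose of this paper is to give a simpler proof of Kuyper's theorem.

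\begin{thm}[Kuyper {\cite[Theorem 1.1]{kuyper}}]\label{thm-main}
If $A$ is computably independent and $\E = \{i \conc f \mid i \in \omega,\ f \geq_T A^{[i]}\}$, then $\Th(\M/\E) = \IPC$.
\end{thm}

The proof in \cite{kuyper} reaches $\IPC$ in several steps. It embeds finite Boolean algebras into $\M$ as implicative semilattices, extends these embeddings to free Brouwer algebras by Skvortsova's theory of canonical subsets, and recognises the result as the algebras of Medvedev's logic of finite problems. It then uses Medvedev's theorem \cite{medvedev-1962} on the positive fragment of that logic, together with a translation which eliminates negation. To connect these algebras with $\E$, it adds new independent columns to $A$ and applies a theorem of Posner and Robinson \cite{posner-robinson}. The logic of finite problems also underlies the accounts of Skvortsova's theorem in Sorbi and Terwijn \cite{sorbi-terwijn} and Hinman \cite{hinman}, and canonical subsets and free lattices are used again in the recent analogue for the Dyment lattice by Ganchev, Shafer, Slaman, Sorbi and Soskova \cite{ganchev}.

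We start instead from an arbitrary finite Kripke frame $W$ and write down one mass problem for each of its upsets. The points of $W$ serve as colours for functions, and a solution is a function together with a list of colours which it does not have. Each column of $A$ is made to stand for a list which is not a chain of $W$. The only facts about $\IPC$ that we need are soundness and the finite model property, and no new columns have to be constructed.

Several ingredients are borrowed. The problems $\B_c$ below, and the plan of joining columns of $A$ up to a fixed degree, are Kuyper's. The use of finite meets of Muchnik problems, as well as the arguments for Lemmas \ref{lem-join} and \ref{lem-tag}, go back to Skvortsova. Sending a chain to its maximum is the familiar p-morphism from the nerve of a poset, which Bezhanishvili, Marra, McNeill and Pedrini \cite{bmmp} applied to the logic of polyhedra. Lemma \ref{lem-cup} is a weak form of \cite[Theorem 3]{posner-robinson}. Our proof of it follows the one of Jockusch and Shore \cite{jockusch-shore} for a single set, with an extra step (Lemma \ref{lem-guess}) in the spirit of the arguments about Kalimullin pairs \cite{kalimullin}. What we contribute is the direct embedding of Theorem \ref{thm-embed} and the way it is matched with the columns of $A$.

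We write $\conc$ for concatenation, and we identify finite objects with their codes. So if $c$ is a finite set, then $c \conc f$ is the function whose first value is the code of $c$ and whose remaining values are those of $f$.

\section{Preliminaries}

We begin with the lattice, following the notation of \cite{kuyper}.

\begin{defi}[Medvedev \cite{medvedev-1955}]
A \emph{mass problem} is a subset of $\omega^\omega$. We write $\A \leq_\M \B$ if a single Turing functional maps every element of $\B$ to an element of $\A$. The degrees of this preorder form the \emph{Medvedev lattice} $\M$.
\end{defi}

In particular, $\B \subseteq \A$ implies $\A \leq_\M \B$. We do not distinguish in notation between a mass problem and its degree. A mass problem is \emph{Muchnik} if it is closed upwards under $\leq_T$.

\begin{prop}[\cite{medvedev-1955}]
$\M$ is a bounded distributive lattice, with least element $0 = \omega^\omega$, and with join and meet given by
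\[\A \oplus \B = \{f \oplus g \mid f \in \A,\ g \in \B\}, \qquad \A \otimes \B = 0 \conc \A \cup 1 \conc \B.\]
It is a Brouwer algebra: for all $a,b \in \M$ there is a least $y$ with $a \oplus y \geq b$, denoted by $a \to b$.
\end{prop}

As usual, we identify the factor $\M/\E$ with the Brouwer algebra $\{a \in \M \mid a \leq \E\}$. A \emph{valuation} $\nu$ in $\M/\E$ assigns a degree $\nu(p) \leq \E$ to each variable $p$. It extends to all formulas by reading $\wedge$, $\vee$, $\to$, $\bot$ as $\oplus$, $\otimes$, $\to$, $\E$, where $\neg\phi$ abbreviates $\phi \to \bot$. The theory $\Th(\M/\E)$ consists of the formulas which get the value $0$ under every valuation. Like the theory of any Brouwer algebra, it contains $\IPC$ \cite[Chapter 7]{cz}.

\begin{lem}[cf.\ {\cite[Lemma 4]{skvortsova}}]\label{lem-join}
For every $x \in \M$ the map $a \mapsto a \oplus x$ preserves $\oplus$ and $\otimes$, and
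\[(a \to b) \oplus x = \big((a \oplus x) \to (b \oplus x)\big) \oplus x.\]
\end{lem}
\begin{proof}
The first claim holds in any distributive lattice. Both sides of the equation are the least $y \geq x$ with $a \oplus y \geq b$.
\end{proof}

Next, let $W$ be a poset. An \emph{upset} is an upwards closed subset of $W$, and for upsets $U,V$ we put
\[U \to V = \{w \in W \mid \forall u \geq w\, (u \in U \Rightarrow u \in V)\}.\]
A \emph{Kripke model} on $W$ assigns an upset $|p|$ to each variable $p$. This extends to an upset $|\phi|$ for each formula $\phi$, by reading $\wedge$, $\vee$, $\to$, $\bot$ as $\cap$, $\cup$, $\to$, $\emptyset$.

\begin{thm}[Finite model property, see {\cite[Chapter 2]{cz}}]\label{thm-fmp}
If $\phi \notin \IPC$, then there is a Kripke model on a finite poset $W$ in which $|\phi| \neq W$.
\end{thm}

\section{Embeddings of finite Kripke frames into $\M$}\label{sec-embed}

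Throughout this section, fix a finite non-empty poset $W$, a set $A$, and functions $D_w$ for $w \in W$ such that
\begin{equation}\label{eq-antichain}
D_w \not\geq_T A \quad\text{for all } w, \qquad\quad D_v \oplus D_w \geq_T A \quad\text{for all } v \neq w.
\end{equation}
Say that $f$ \emph{has colour} $w$ if $f \geq_T D_w$ and $f \not\geq_T A$. By \eqref{eq-antichain}, every function has at most one colour, and $D_w$ has colour $w$. For $c \subseteq W$ let
\[\B_c = \{f \mid f \geq_T A, \text{ or } f \geq_T D_w \text{ for some } w \in W \setminus c\}.\]
This is a non-empty Muchnik problem. Its elements are the functions which compute $A$ and the functions which have a colour outside $c$. Hence $\B_c \cap \B_d = \B_{c \cup d}$.

\begin{defi}
For an upset $U$ of $W$, let $\widehat{U}$ consist of the non-empty sets $c \subseteq W$ such that either $c$ is not a chain, or $c$ is a chain with $\max c \in U$. Put
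\[\Q(U) = \{c \conc f \mid c \in \widehat{U},\ f \in \B_c\}.\]
\end{defi}

Since $U$ is an upset, $\widehat{U}$ is closed under supersets within $W$. Also, the map $U \mapsto \widehat{U}$ preserves binary unions and intersections, and $V \subseteq U$ implies $\Q(V) \subseteq \Q(U)$. Note that $\widehat{\emptyset}$ is the collection of all non-chains.

The next lemma says that a reduction cannot make its list of colours depend on a solution to a Muchnik problem.

\begin{lem}\label{lem-tag}
Suppose that $\Phi(g \oplus f) \in \Q(V)$ for all $f \in \B_c$. Then from $g$ and an index of $\Phi$ we can uniformly compute a set $d \in \widehat{V}$ such that $g \oplus f \in \B_d$ for all $f \in \B_c$.
\end{lem}
\begin{proof}
Search for a string $\sigma$ such that $\Phi(g \oplus \sigma)(0)$ converges, and let $d$ be its value. The search ends because $\B_c \neq \emptyset$. If $f \in \B_c$, then $\sigma \conc f \in \B_c$, so $\Phi(g \oplus (\sigma \conc f))$ has the form $d \conc h$ with $d \in \widehat{V}$ and $h \in \B_d$. As $h \leq_T g \oplus f$, we get $g \oplus f \in \B_d$.
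\end{proof}

We now show that $\Q$ embeds the algebra of upsets of $W$ into the interval of $\M$ between $\Q(W)$ and $\Q(\emptyset)$.

\begin{thm}\label{thm-embed}
For all upsets $U,V$ of $W$:
\begin{enumerate}[\rm (i)]
\item $\Q(U \cup V) \equiv_\M \Q(U) \otimes \Q(V)$;
\item $\Q(U \cap V) \equiv_\M \Q(U) \oplus \Q(V)$;
\item $\Q(U \to V) \equiv_\M (\Q(U) \to \Q(V)) \oplus \Q(W)$;
\item if $\Q(U) \leq_\M \Q(V)$, then $V \subseteq U$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We have $\Q(U \cup V) = \Q(U) \cup \Q(V)$, and the first value of an element tells us to which of the two problems it belongs.

(ii) We have $\Q(U \cap V) = \Q(U) \cap \Q(V)$, which gives $\geq_\M$. Conversely, from $c \conc f \in \Q(U)$ and $d \conc g \in \Q(V)$ we compute $(c \cup d) \conc (f \oplus g) \in \Q(U \cap V)$.

(iii) We have $\Q(U \to V) \geq_\M \Q(W)$. Since $U \cap (U \to V) \subseteq V$, part (ii) gives $\Q(U) \oplus \Q(U \to V) \geq_\M \Q(V)$. This proves $\geq_\M$.

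For the converse, let $\Y$ be the right-hand side, so that $\Y \geq_\M \Q(W)$ and $\Y \oplus \Q(U) \geq_\M \Q(V)$. Let $g \in \Y$ be given. The first reduction yields a non-empty $e_0 \subseteq W$ and a $g$-computable element of $\B_{e_0}$, so $g \in \B_{e_0}$. For each $c \in \widehat{U}$, apply Lemma \ref{lem-tag} to the second reduction, restricted to the inputs $g \oplus (c \conc f)$. This yields a set $d_c \in \widehat{V}$ such that $g \oplus f \in \B_{d_c}$ for all $f \in \B_c$. Put
\[e = e_0 \cup \bigcup_{c \in \widehat{U}} (d_c \setminus c).\]
We have computed $e$ uniformly from $g$, so it suffices to check that $e \conc g \in \Q(U \to V)$.

First we check that $g \in \B_e$. This is clear if $g \geq_T A$. Otherwise $g$ has a colour $w \notin e_0$. If $c \in \widehat{U}$ and $w \notin c$, then $g \in \B_c$, so $g \oplus g \in \B_{d_c}$, and hence $w \notin d_c$. Therefore $w \notin e$, as required.

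Next we check that $e \in \widehat{U \to V}$. As $e$ is non-empty, we may assume that it is a chain, and we must show that $\max e \in U \to V$. Let $u \geq \max e$ with $u \in U$. Then $c = e \cup \{u\}$ is a chain with maximum $u$, so $c \in \widehat{U}$. From $d_c \setminus c \subseteq e \subseteq c$ we get $d_c \subseteq c$. Thus $c \in \widehat{V}$, which means that $u \in V$.

(iv) Let $w \in V$. Then $\{w\} \in \widehat{V}$, so $\Q(U) \leq_\M \Q(V) \leq_\M \B_{\{w\}}$. Lemma \ref{lem-tag}, with $g$ computable, gives a set $d \in \widehat{U}$ with $\B_{\{w\}} \subseteq \B_d$. For every $v \neq w$ we have $D_v \in \B_{\{w\}} \subseteq \B_d$, and hence $v \notin d$. So $d = \{w\}$, and $w \in U$.
\end{proof}

\section{From embeddings of frames to factors capturing IPC}

It remains to choose the functions $D_w$ so that $\Q(\emptyset)$ becomes $\E \oplus \Q(W)$. For the next two lemmas, fix a set $Z$ and sets $X_0,X_1,\dots$, none of which is computable from $Z$.

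A \emph{guess of length $s$} is a sequence of pairs $(n_j,b_j) \in \omega \times \{0,1\}$, for $j < s$. It is \emph{right} if $X_j(n_j) = b_j$ for all $j < s$, and \emph{wrong} if $X_j(n_j) \neq b_j$ for all $j < s$.

\begin{lem}\label{lem-guess}
If a $Z$-c.e.\ set $S$ contains all right guesses of length $s$, then it contains a wrong guess of length $s$.
\end{lem}
\begin{proof}
We use induction on $s$. The empty guess is both right and wrong. For length $s+1$, let $S^*$ be the $Z$-c.e.\ set of guesses $t$ of length $s$ such that, for some $n$, both $t \conc (n,0)$ and $t \conc (n,1)$ are in $S$. Every right $t$ is in $S^*$, since otherwise the $Z$-c.e.\ set $\{(n,b) \mid t \conc (n,b) \in S\}$ would be the graph of $X_s$. So $S^*$ contains a wrong $t$, say with witness $n$, and then one of $t \conc (n,0)$ and $t \conc (n,1)$ is wrong.
\end{proof}

\begin{lem}[cf.\ {\cite[Theorem 3]{posner-robinson}}]\label{lem-cup}
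For every set $A$ there is a function $D \geq_T Z$ such that $D \oplus X_j \geq_T A$ and $D \not\geq_T X_j$ for all $j$.
\end{lem}
\begin{proof}
We build $G = \bigcup_s \sigma_s \in \omega^\omega$, starting from the empty string $\sigma_0$, and let $D = Z \oplus G$. Given $\sigma_s$, let $S$ be the $Z$-c.e.\ set of guesses $t$ of length $s$ such that $\Phi_s(Z \oplus \tau)(s)$ converges for some string $\tau \supseteq \sigma_s \conc t$. Here $t$ is coded as a single entry. There are two cases.
\begin{itemize}
\item Some right guess $t$ of length $s$ is not in $S$. Pick one, and let $\tau = \sigma_s \conc t$. This ensures $s \notin D'$.
\item Otherwise, pick a wrong $t \in S$ by Lemma \ref{lem-guess}, and let $\tau$ be the first witness to $t \in S$ found in a fixed $Z$-computable search. This ensures $s \in D'$.
\end{itemize}
In both cases put $\sigma_{s+1} = \tau \conc A(s)$.

Fix $j$. Given $s > j$ and $\sigma_s$, the oracle $D \oplus X_j$ can read off $t = G(|\sigma_s|)$ and test the pair $(n_j,b_j)$ of $t$ against $X_j$. This reveals which case occurred, and hence whether $s \in D'$. The oracle can then find $\tau$, read off $A(s) = G(|\tau|)$, and so obtain $\sigma_{s+1}$. Starting from the finite string $\sigma_{j+1}$, we conclude that $D \oplus X_j \geq_T A \oplus D'$. In particular $D \not\geq_T X_j$, since $D \not\geq_T D'$.
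\end{proof}

All the pieces are now in place.

\begin{mainthm}
If $A$ is computably independent and $\E = \{i \conc f \mid i \in \omega,\ f \geq_T A^{[i]}\}$, then $\Th(\M/\E) = \IPC$.
\end{mainthm}
\begin{proof}
Let $\phi \notin \IPC$. We must find a valuation $\nu$ in $\M/\E$ with $\nu(\phi) \neq 0$. By Theorem \ref{thm-fmp}, take a Kripke model on a finite poset $W$ with $|\phi| \neq W$. Add to $W$ two new points, each incomparable with all other points. This does not affect truth at the old points, and it ensures that neither $W$ nor any of the sets $W \setminus \{v\}$ is a chain. List the non-chains of $W$ as $c_0,c_1,\dots$, with $c_i = W$ for all large $i$. Being eventually constant, this list is computable.

For $w \in W$, let $Z_w$ be the join of the finitely many columns $A^{[i]}$ with $w \notin c_i$. By independence, $Z_w$ computes none of the remaining columns. Applying Lemma \ref{lem-cup} to $Z_w$ and those remaining columns, we obtain a function $D_w \not\geq_T A$ such that
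\begin{equation}\label{eq-columns}
D_w \geq_T A^{[i]} \quad\text{if } w \notin c_i, \qquad\quad D_w \oplus A^{[i]} \geq_T A \quad\text{if } w \in c_i.
\end{equation}
If $v \neq w$, choose $i$ with $c_i = W \setminus \{v\}$. Then $D_v \oplus D_w \geq_T A^{[i]} \oplus D_w \geq_T A$. So \eqref{eq-antichain} holds, and Section \ref{sec-embed} applies.

By \eqref{eq-columns}, a function of colour $w$ computes $A^{[i]}$ if and only if $w \notin c_i$. Hence $\B_{c_i} = \{f \in \B_\emptyset \mid f \geq_T A^{[i]}\}$. It follows that
\begin{equation}\label{eq-bottom}
\E \oplus \Q(W) \equiv_\M \Q(\emptyset).
\end{equation}
Indeed, from $i \conc f \in \E$ and $c \conc g \in \Q(W)$ we compute $c_i \conc (f \oplus g) \in \Q(\emptyset)$. Conversely, an element $c \conc f$ of $\Q(\emptyset)$ already lies in $\Q(W)$, and searching for an $i$ with $c_i = c$ gives $i \conc f \in \E$.

Now put $\nu(p) = \Q(|p|) \otimes \E$, which is a valuation in $\M/\E$. We claim that for every formula $\psi$,
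\[\nu(\psi) \oplus \Q(W) \equiv_\M \Q(|\psi|).\]
For $\psi = \bot$ this is \eqref{eq-bottom}. For a variable $p$, distributivity and \eqref{eq-bottom} turn the left-hand side into $\Q(|p|) \otimes \Q(\emptyset) \equiv_\M \Q(|p|)$. The induction steps for $\vee$, $\wedge$ and $\to$ follow from Lemma \ref{lem-join} with $x = \Q(W)$, together with parts (i), (ii) and (iii) of Theorem \ref{thm-embed} respectively.

If $\nu(\phi)$ were $0$, the claim would give $\Q(|\phi|) \equiv_\M \Q(W)$. Theorem \ref{thm-embed}(iv) would then give $|\phi| = W$, contrary to the choice of the model.
\end{proof}

Independence was applied only to the finite joins $Z_w$. So the conclusion of Theorem \ref{thm-main} holds whenever no column of $A$ is computable from finitely many of the other columns.

\end{document}
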